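\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Sharp size bounds for central configurations]
{Sharp size bounds for central configurations and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a central configuration of the Newtonian $n$-body problem can be. For given masses and multiplier, the largest one is collinear. If the total mass and the multiplier equal one, the maximal radius is asymptotic to $(3\log n)^{1/3}$, whereas the previous upper bound was of order $n^{2/3}$. We then consider equal masses with unit moment of inertia. In dimension at least two the maximal radius is unbounded, of exact order $(\log n)^{1/5}$, and every rotation invariant probability measure on the plane with second moment at most one is a limit of central configurations.
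\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$ and $d\ge 1$, and let $m_1,\dots,m_n>0$ be masses with $\sum_i m_i=1$. We study configurations $x=(x_1,\dots,x_n)$ of distinct points in $\R^d$ which solve
\begin{equation}\label{eq:cc}
x_i=\sum_{j\ne i} m_j\,\frac{x_i-x_j}{r_{ij}^3}\qquad\text{for $i=1,\dots,n$,}
\end{equation}
where $r_{ij}=|x_i-x_j|$. Up to translation and dilation, these are the \emph{central configurations} of the Newtonian $n$-body problem. They generate its homographic motions and govern its total collisions, see \cite{Moeckel}. The radius, the moment of inertia and the potential of $x$ are
$$
R=\max_i|x_i|,\qquad I=\sum_i m_i|x_i|^2,\qquad U=\sum_{j<i}\frac{m_im_j}{r_{ij}}.
$$
Every solution of \eqref{eq:cc} satisfies $\sum_i m_ix_i=0$ and $U=I$.

By a classical theorem of Moulton \cite{Moulton}, problem \eqref{eq:cc} with $d=1$ has exactly one solution for each ordering of the bodies. These \emph{Moulton configurations} are well understood for large $n$. The case of equal masses was studied by Buck \cite{Buck91} and, as a model for chains of trapped ions, by Dubin \cite{Dubin}, whose local density approximation gives a parabolic density and $R^3\sim 3\log n$. Lindstrom \cite{L98} rescaled the Moulton configurations to unit moment of inertia, asked how their mass is distributed as $n\to\infty$, and found a single limit law under rather general conditions on the masses. For $d\ge2$, the minimizers of $U\sqrt I$ have been studied for large $n$ in \cite{L96,BGS}.

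Much less is known about arbitrary solutions with $d\ge2$, which numerically display complicated filaments, see e.g.\ \cite{BL}. Shub \cite{Shub} proved that, for fixed masses, they stay away from collisions, and Buck \cite{Buck90} made this quantitative. For their classification of planar solutions with up to seven equal masses, Moczurad and Zgliczy\'nski \cite[Section 3]{MZ} proved the a priori bounds
\begin{equation}\label{eq:MZ}
R\le \bigl(2^{1/3}+2^{-2/3}\bigr)(n-2)^{2/3}\quad\text{for $n\ge4$},\qquad r_{ij}>\frac{m_im_j}{R^2}.
\end{equation}
They noted that all configurations found for $n\le10$ equal masses are considerably smaller than the first bound allows. As far as we know, \eqref{eq:MZ} is the best available estimate for $R$, and the true growth rate has remained open.

Our first main result determines this rate together with its constant.

\begin{theorem}\label{thm:radius}
Let $\cR_n$ be the supremum of $R$ over all dimensions $d$, all masses $m_1,\dots,m_n$ and all solutions of \eqref{eq:cc}. Then
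$$
\lim_{n\to\infty}\frac{\cR_n}{(3\log n)^{1/3}}=1.
$$
The same holds for the radius of the Moulton configuration of $n$ equal masses.
\end{theorem}

Collinear solutions are in fact extremal for each $n$ and each choice of masses. This is a consequence of the following comparison principle.

\begin{theorem}\label{thm:comparison}
Let $x$ solve \eqref{eq:cc}, let $e\in\R^d$ be a unit vector, and label the bodies so that the numbers $t_i=x_i\cdot e$ satisfy $t_1\le\dots\le t_n$. Let $y_1<\dots<y_n$ be the Moulton configuration of the masses $m_1,\dots,m_n$ in this order. Then
\begin{equation}\label{eq:comparison}
\sum_{i>k}m_it_i\le\sum_{i>k}m_iy_i\qquad\text{for $k=1,\dots,n-1$.}
\end{equation}
If equality holds for one such $k$, then $x_i=y_ie$ for all $i$.
\end{theorem}

For $k=n-1$ and $k=1$, inequality \eqref{eq:comparison} says that $t_n\le y_n$ and $t_1\ge y_1$. Choosing $e$ in the direction of a farthest body, or of a longest chord, we obtain

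\begin{corollary}\label{cor:largest}
For given masses, the maximal radius and the maximal diameter among the solutions of \eqref{eq:cc} in all dimensions are attained, and they are attained only by collinear solutions.
\end{corollary}

For equal masses, the optimal a priori bound for $R$ is therefore found by solving one strictly convex minimization problem on the line. We also have the following explicit estimates, in which $H=-\sum_i m_i\log m_i$ is the entropy of the masses.

\begin{theorem}\label{thm:bounds}
Every solution of \eqref{eq:cc} satisfies
\begin{itemize}
\item[(i)] $U\sqrt I\le 0.43\,H\le 0.43\log n$;
\item[(ii)] $R\le\max\bigl\{51,\;22\,(I\log n)^{1/5}\bigr\}$;
\item[(iii)] $r_{ij}\ge\sqrt{m_im_j}\,(\log n)^{-1/6}$ for $i\ne j$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:sharp}
For the Moulton configuration of $n$ equal masses we have $U\sqrt I\sim \frac{3}{5\sqrt5}\log n$, see \eqref{eq:moulton-asymptotics} below. Thus (i) has the optimal order, and $0.43$ cannot be replaced by a number below $\frac3{5\sqrt5}=0.268\ldots$ We do not determine the best constant. The same configuration has a gap of length at most $2R/(n-1)$. Hence, for equal masses, (iii) is optimal up to a factor $O(\sqrt{\log n})$.
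\end{remark}

We now turn to Lindstrom's question for equal masses, without the assumption of collinearity. The \emph{standardized distribution} of a solution with $m_i=\frac1n$ is the probability measure $\frac1n\sum_i\delta_{x_i/\sqrt I}$. It has second moment one, and its support has radius $R/\sqrt I$. This radius stays bounded on the line, but not in the plane.

\begin{theorem}\label{thm:standardized}
Let $\cQ_{n,d}$ be the supremum of $R/\sqrt I$ over all solutions of \eqref{eq:cc} with $n$ equal masses in $\R^d$. Then $\cQ_{n,1}\to\sqrt5$ as $n\to\infty$, while
$$
c\,(\log n)^{1/5}\le\cQ_{n,d}\le C\,(\log n)^{1/5}\qquad\text{for all $n\ge2$, $d\ge2$}
$$
with absolute constants $c,C>0$.
\end{theorem}

The uniqueness of the limit law is lost as well. Within the class of rotation invariant measures, only the obvious restriction remains.

\begin{theorem}\label{thm:limits}
Let $\nu$ be a rotation invariant Borel probability measure on $\R^2$. Then $\nu$ is the weak limit of the standardized distributions of a sequence of planar solutions of \eqref{eq:cc}, with equal masses and with the number of bodies tending to infinity, if and only if $\int|z|^2\,d\nu(z)\le1$.
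\end{theorem}

For example, a Gaussian law, a law carried by a Cantor set of circles, and the Dirac mass at the origin all occur. We do not classify the limits which lack rotational symmetry.

Let us indicate the method. Multiplying \eqref{eq:cc} by $m_i\cX(x_i)$ and summing over $i$ gives the virial identity
\begin{equation}\label{eq:virial}
\sum_i m_i\,\cX(x_i)\cdot x_i=\sum_{j<i}m_im_j\,\frac{\bigl(\cX(x_i)-\cX(x_j)\bigr)\cdot(x_i-x_j)}{r_{ij}^3}
\end{equation}
for every vector field $\cX:\R^d\to\R^d$. Constant fields yield $\sum_i m_ix_i=0$, and $\cX=\mathrm{id}$ yields $U=I$. The two-point expression on the right also appears in the fractional Pohozaev identity of Djitte, Fall and Weth \cite{DFW}, who derive nonexistence results from one-sided bounds for it. We use monotone fields, for which all terms on the right are nonnegative. The simplest ones sum the equations over the bodies on one side of a hyperplane; a similar summation over clusters is behind the first bound in \eqref{eq:MZ}. The resulting forces obey a discrete maximum principle, which gives Theorem~\ref{thm:comparison}. Superposing them with weights given by the masses produces the entropy $H$. A local version of this estimate controls the outermost bodies through an iteration of De Giorgi type, and it leads to a differential inequality as $n\to\infty$.

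Theorem~\ref{thm:comparison} is proved in Section~\ref{sec:comparison}, Theorem~\ref{thm:bounds} in Section~\ref{sec:entropy} and Theorem~\ref{thm:radius} in Section~\ref{sec:asymptotics}. Section~\ref{sec:equal} treats equal masses and contains the proofs of Theorems~\ref{thm:standardized} and~\ref{thm:limits}.

\section{Proof of the comparison principle Theorem \ref{thm:comparison}}\label{sec:comparison}

The following notation is used in Sections~\ref{sec:comparison}--\ref{sec:asymptotics}. Given a solution $x$ of \eqref{eq:cc} and a unit vector $e$, we put $t_i=x_i\cdot e$ and label the bodies so that $t_1\le\dots\le t_n$, ties being broken arbitrarily. We set
$$
c_{ij}=\frac{t_i-t_j}{r_{ij}}\in[0,1]\quad\text{for $j<i$},\qquad S_k=\sum_{i>k}m_it_i\quad\text{for $0\le k\le n$.}
$$
Choosing $\cX(x_i)=e$ for $i>k$ and $\cX(x_i)=0$ for $i\le k$ in \eqref{eq:virial}, we get
\begin{equation}\label{eq:flux}
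S_k=\sum_{j\le k<i}m_im_j\,\frac{c_{ij}}{r_{ij}^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $u_i=t_i-y_i$ and $D_l=\sum_{i>l}m_iu_i$, so that $D_0=D_n=0$. Choose $k\in\{1,\dots,n-1\}$ such that $D_k$ is maximal. Both assertions follow if we show that $D_k\ge0$ implies $x_i=y_ie$ for all $i$.

So assume that $D_k\ge0$. Then $D_k\ge D_l$ for all $l\in\{0,\dots,n\}$. The cases $l=k\pm1$ give $u_{k+1}\ge0\ge u_k$, and hence
$$
t_{k+1}-t_k\ge y_{k+1}-y_k>0.
$$
For $j\le k<i$ we can therefore define
$$
w_{ij}=\frac1{(t_i-t_j)(y_i-y_j)^2}+\frac1{(t_i-t_j)^2(y_i-y_j)}.
$$
These numbers are positive, strictly decreasing in $i$ and strictly increasing in $j$, and
\begin{equation}\label{eq:difference}
\frac1{(t_i-t_j)^2}-\frac1{(y_i-y_j)^2}=-w_{ij}(u_i-u_j).
\end{equation}
We apply \eqref{eq:flux} to $x$ and to $y$. Since $c_{ij}r_{ij}^{-2}=c_{ij}^3(t_i-t_j)^{-2}$, this gives
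\begin{equation}\label{eq:four-terms}
D_k+\sum_{j\le k<i}m_im_j\frac{1-c_{ij}^3}{(t_i-t_j)^2}
+\sum_{j\le k}m_j\sum_{i>k}w_{ij}m_iu_i
-\sum_{i>k}m_i\sum_{j\le k}w_{ij}m_ju_j=0.
\end{equation}
With the convention $w_{n+1,j}=w_{i,0}=0$, summation by parts shows that
\begin{align*}
\sum_{i>k}w_{ij}m_iu_i&=\sum_{l=k+1}^{n}(w_{l,j}-w_{l+1,j})(D_k-D_l),\\
-\sum_{j\le k}w_{ij}m_ju_j&=\sum_{l=0}^{k-1}(w_{i,l+1}-w_{i,l})(D_k-D_l).
\end{align*}
The coefficients of the nonnegative numbers $D_k-D_l$ are strictly positive. Thus the left-hand side of \eqref{eq:four-terms} is a sum of nonnegative terms, and all of them vanish. It follows that $D_l=D_k=0$ for all $l$, so $t_i=y_i$ for all $i$. Moreover, $c_{ij}=1$ for $j\le k<i$, so all bodies lie on one line parallel to $e$. This line contains the center of mass $0$, and hence $x_i=y_ie$.
\end{proof}

\begin{remark}
The proof does not use that $\sum_i m_i=1$. It also applies if $r_{ij}^3$ in \eqref{eq:cc} is replaced by $r_{ij}^{\beta+1}$ with $\beta>0$, since the analogue of \eqref{eq:difference} holds with
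$$
w_{ij}=\beta\int_0^1\bigl(\tau(t_i-t_j)+(1-\tau)(y_i-y_j)\bigr)^{-\beta-1}d\tau.
$$
For $\beta=1$, $d=2$ and $m_i=1$, the equations describe relative equilibria of $n$ identical point vortices. By a result of Stieltjes, see \cite[Section 6.7]{Szego}, the collinear solution consists of the zeros of the Hermite polynomial $H_n$. Hence every such equilibrium lies in the closed disc around $0$ whose radius is the largest zero of $H_n$.
\end{remark}

\section{An entropy estimate and explicit a priori bounds}\label{sec:entropy}

In this section we prove Theorem~\ref{thm:bounds}. We divide $[0,1]$ into consecutive intervals $A_1,\dots,A_n$ of lengths $m_1,\dots,m_n$, and we denote the midpoint of $A_i$ by $F_i$.

\begin{lemma}\label{lem:entropy}
Let $B=\{p,\dots,q\}$ with $1\le p<q\le n$, and let $m_B=\sum_{i\in B}m_i$. Then
\begin{equation}\label{eq:entropy}
\Bigl(\sum_{p\le j<i\le q}m_im_j\frac{\sqrt{c_{ij}}}{r_{ij}}\Bigr)^2
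\le\Bigl(\sum_{k=p}^{q-1}(F_{k+1}-F_k)S_k\Bigr)\sum_{i\in B}m_i\log\frac{m_B}{m_i}.
\end{equation}
In particular,
\begin{equation}\label{eq:entropy-local}
\sum_{p\le j<i\le q}m_im_j\frac{c_{ij}^2}{r_{ij}}\le m_B\Bigl(\log n\cdot\max_{p\le k<q}S_k\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We multiply \eqref{eq:flux} by $F_{k+1}-F_k$, sum over $p\le k<q$ and drop the pairs not contained in $B$. This gives
\begin{equation}\label{eq:first-factor}
\sum_{p\le j<i\le q}m_im_j\frac{c_{ij}}{r_{ij}^2}(F_i-F_j)\le\sum_{k=p}^{q-1}(F_{k+1}-F_k)S_k.
\end{equation}
Next, for $a,b>0$ we have
$$
\int_0^b\!\int_{-a}^0\frac{dv\,du}{u-v}=(a+b)\log(a+b)-a\log a-b\log b.
$$
We apply this to the adjacent intervals $A_p\cup\dots\cup A_{i-1}$ and $A_i$ and sum over $p<i\le q$. The sum telescopes, and Jensen's inequality yields
\begin{equation}\label{eq:second-factor}
\sum_{p\le j<i\le q}\frac{m_im_j}{F_i-F_j}\le\sum_{p\le j<i\le q}\int_{A_i}\!\int_{A_j}\frac{dv\,du}{u-v}=\sum_{i\in B}m_i\log\frac{m_B}{m_i}.
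\end{equation}
Now \eqref{eq:entropy} follows from \eqref{eq:first-factor}, \eqref{eq:second-factor} and the Cauchy--Schwarz inequality. It implies \eqref{eq:entropy-local}, because $c_{ij}^2\le\sqrt{c_{ij}}$, $F_q-F_p\le m_B$, and the right-hand side of \eqref{eq:second-factor} is at most $m_B\log n$.
\end{proof}

To use this estimate locally, we put
$$
\mu=\sum_i m_i\delta_{t_i}\qquad\text{and}\qquad S(t)=\sum_{t_i>t}m_it_i\quad\text{for $t\in\R$.}
$$
By \eqref{eq:flux}, the function $S$ is nonnegative, and
\begin{equation}\label{eq:integrated}
\int_a^bS(t)\,dt=\sum_{j<i}m_im_j\frac{c_{ij}}{r_{ij}^2}\,\bigl|[t_j,t_i]\cap[a,b]\bigr|\qquad\text{for $a<b$.}
\end{equation}
The term belonging to the pair $(i,j)$ is at most $m_im_jc_{ij}^2/r_{ij}$, which is the term in \eqref{eq:entropy-local}.

\begin{lemma}\label{lem:local}
Let $a<b$, $h>0$ and $J=(a-h,b+h)$. Then
$$
\int_a^bS(t)\,dt\le\mu(J)\Bigl(\log n\cdot\sup_JS\Bigr)^{1/2}+\frac1h.
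$$
\end{lemma}

\begin{proof}
The set $B=\{i: t_i\in J\}$ consists of consecutive indices. For $k\in B$, the number $S_k$ lies between $S(t_k)$ and the left limit $S(t_k-)$. Since $J$ is open, $S_k\le\sup_JS$. Hence, by \eqref{eq:entropy-local}, the pairs contained in $B$ contribute at most $\mu(J)(\log n\cdot\sup_JS)^{1/2}$ to \eqref{eq:integrated}. Any other pair with a nonzero contribution satisfies $r_{ij}\ge t_i-t_j\ge h$, so it contributes at most $m_im_j/h$.
\end{proof}

The next lemma shows that a body far from the origin must have a definite amount of mass close behind it.

\begin{lemma}\label{lem:tip}
Suppose that $e$ is chosen so that $t_n=R$. If $0<\rho\le R/2$ and $R\rho^2\ge2^{15}$, then
$$
\mu\bigl((R-\rho,R]\bigr)>2^{-18}\,\frac{R\rho^2}{\log n}.
$$
\end{lemma}

\begin{proof}
We write $L=\log n$ and
$$
M(\delta)=\mu\bigl((R-\delta,R]\bigr),\qquad G(\delta)=\sum_{t_j\le R-\delta}\frac{m_j}{(R-t_j)^2}.
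$$
We claim that
\begin{equation}\label{eq:step}
\frac R2\,\delta\,M(\delta)\le\sqrt{RL}\,M(4\delta)^{3/2}+4\delta\,M(4\delta)\,G(4\delta)\qquad\text{for $0<\delta\le R/8$.}
\end{equation}
To see this, consider \eqref{eq:integrated} with $[a,b]=[R-2\delta,R-\delta]$. On this interval we have $S\ge\frac R2M(\delta)$. Let $B=\{i:t_i>R-4\delta\}$. Then $S_k\le RM(4\delta)$ for $k\in B$, so by \eqref{eq:entropy-local} the pairs in $B$ contribute at most $\sqrt{RL}\,M(4\delta)^{3/2}$. Any other pair with a nonzero contribution has $t_i>R-2\delta$ and $t_j\le R-4\delta$. Then $r_{ij}\ge\frac12(R-t_j)$, and the pair contributes at most $4\delta m_im_j(R-t_j)^{-2}$. This proves \eqref{eq:step}.

For $k\ge0$ we now set
$$
\delta_k=4^{-k}\rho,\qquad\phi_k=\frac{M(\delta_k)}{R\delta_k^2},\qquad g_k=\frac{G(\delta_k)}R.
$$
From \eqref{eq:step} with $\delta=\delta_{k+1}$ and from the definition of $G$ we get
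\begin{equation}\label{eq:recursion}
\phi_{k+1}\le2^7\phi_k\bigl(\sqrt{L\phi_k}+g_k\bigr),\qquad g_{k+1}\le g_k+16\phi_k.
\end{equation}
Since the total mass is one, $\phi_0$ and $g_0$ are at most $(R\rho^2)^{-1}\le2^{-15}$.

Suppose that the assertion fails, so that $L\phi_0\le2^{-18}$. If $\phi_l\le2^{-l}\phi_0$ for all $l\le k$, then $\sqrt{L\phi_k}\le2^{-9}$ and $g_k\le g_0+32\phi_0\le2^{-9}$, and \eqref{eq:recursion} gives $\phi_{k+1}\le\phi_k/2$. By induction, $\phi_k\to0$. This is impossible, since $M(\delta_k)\ge m_n>0$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
(i) We use \eqref{eq:entropy} with $B=\{1,\dots,n\}$. We have $\sum_i m_it_i=0$ and $\sum_i m_i(F_i-\frac12)^2\le\int_0^1(u-\frac12)^2du=\frac1{12}$. Therefore
$$
\sum_{k=1}^{n-1}(F_{k+1}-F_k)S_k=\sum_i m_it_i\Bigl(F_i-\frac12\Bigr)\le\Bigl(\frac1{12}\sum_i m_it_i^2\Bigr)^{1/2},
$$
and we arrive at
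$$
\sum_{j<i}\frac{m_im_j}{r_{ij}}\,\Bigl|\frac{x_i-x_j}{r_{ij}}\cdot e\Bigr|^{1/2}\le H^{1/2}\Bigl(\frac1{12}\sum_i m_i(x_i\cdot e)^2\Bigr)^{1/4}.
$$
This inequality does not depend on the labeling, and by homogeneity it holds for all $e\in\R^d$. We integrate it with respect to the standard Gaussian measure in $e$ and use Jensen's inequality on the right. We obtain $\gamma U\le H^{1/2}(I/12)^{1/4}$ with
$$
\gamma=\frac1{\sqrt{2\pi}}\int_\R|u|^{1/2}\exp(-u^2/2)\,du=\frac{2^{1/4}\,\Gamma(3/4)}{\sqrt\pi}>0.822.
$$
Since $U=I$, it follows that $U\sqrt I\le H/(\gamma^2\sqrt{12})\le0.43\,H$.

(ii) Let $R\ge51$, so that $R^3\ge2^{17}$. Lemma~\ref{lem:tip} with $\rho=R/2$ gives
$$
I\ge\frac{R^2}4\,\mu\bigl((R/2,R]\bigr)\ge2^{-22}\frac{R^5}{\log n}.
$$
The claim follows since $2^{22/5}<22$.

(iii) Fix $j$, and let $\cX(z)=(z-x_j)/|z-x_j|$ for $z\ne x_j$ and $\cX(x_j)=0$. This field is a subgradient of the convex function $|\cdot-x_j|$, so all terms on the right of \eqref{eq:virial} are nonnegative. Keeping only the pair $(i,j)$ and using (i), we find
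$$
\frac{m_im_j}{r_{ij}^2}\le\sum_l m_l|x_l|\le\sqrt I\le(\log n)^{1/3}.\qedhere
$$
\end{proof}

\section{An asymptotic formula for the maximal radius}\label{sec:asymptotics}

Here we prove Theorem~\ref{thm:radius}. Consider any sequence of solutions of \eqref{eq:cc} with $n\to\infty$, where the masses and the dimension may vary. For each of them we choose $e$ with $t_n=R$, and we put
$$
\ell=(\log n)^{1/3},\qquad\nu_n=\sum_i m_i\delta_{t_i/\ell}.
$$
By Theorem~\ref{thm:bounds}(i),(ii), the quotients $R/\ell$ are bounded by an absolute constant $C_0$. Passing to a subsequence, we assume that $R/\ell\to R_*$ and that $\nu_n$ converges weakly to a probability measure $\nu$. It is supported in $[-R_*,R_*]$ and has barycenter $0$. We define
$$
\sigma(t)=\int_{(t,\infty)}\tau\,d\nu(\tau),\qquad a=2\sigma(0)^{1/4},\qquad P_a(t)=\frac{(a^2-t^2)_+}4.
$$
Note that $\sigma\ge0$, $\sigma(0)=P_a(0)^2$ and $\int_\R P_a\,dt=a^3/3$.

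\begin{proposition}\label{prop:limit}
We have $\sigma\le P_a^2$ on $\R$, and $R_*\le a\le3^{1/3}$.
\end{proposition}

\begin{proof}
Let $\sigma_n(t)=S(\ell t)/\ell=\int_{(t,\infty)}\tau\,d\nu_n(\tau)$. These functions are uniformly bounded, and $\sigma_n(t)\to\sigma(t)$ whenever $\nu(\{t\})=0$. Fix such a point $t$ and $\eps,\eta>0$, and put $K=[t-\eps,t+\eps]$ and $J=(t-\eps-\eta,t+\eps+\eta)$. We have $\sup_J\sigma_n\le\sigma_n(t)+C_0\nu_n(J)$. After rescaling, Lemma~\ref{lem:local} therefore gives
$$
\int_K\sigma_n\le\nu_n(J)\bigl(\sigma_n(t)+C_0\nu_n(J)\bigr)^{1/2}+\frac1{\eta\ell^3}.
$$
Letting first $n\to\infty$ and then $\eta\to0$, we get
$$
\int_K\sigma\le\nu(K)\bigl(\sigma(t)+C_0\nu(K)\bigr)^{1/2}.
$$
Let $f$ be the density of the absolutely continuous part of $\nu$. We divide by $2\eps$ and let $\eps\to0$. By Lebesgue's differentiation theorem, $\sigma\le f\sqrt\sigma$, and hence $f\ge\sqrt\sigma$, almost everywhere.

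The function $\sigma$ is continuous at $0$ and nonincreasing on $[0,\infty)$, and $\sigma'(t)=-tf(t)$ almost everywhere. Let $t>0$ with $\sigma(t)>0$. Then $(\sqrt\sigma)'(\tau)\le-\tau/2$ for almost every $\tau\in(0,t)$. Since $\sqrt\sigma$ is monotone on $[0,t]$, it follows that
$$
\sqrt{\sigma(0)}-\sqrt{\sigma(t)}\ge-\int_0^t(\sqrt\sigma)'\,d\tau\ge\frac{t^2}4.
$$
Thus $\sigma\le P_a^2$ on $[0,\infty)$. On $(-\infty,0]$ the function $\sigma$ is nondecreasing, and the same argument applies.

By Fubini's theorem and an integration by parts, using $(P_a^2)'=-tP_a$, we now obtain
$$
\nu\bigl((0,\infty)\bigr)=\int_0^\infty\frac{\sigma(0)-\sigma(t)}{t^2}\,dt
\ge\int_0^\infty\frac{P_a(0)^2-P_a(t)^2}{t^2}\,dt=\int_0^\infty P_a\,dt=\frac{a^3}6.
$$
Likewise $\nu((-\infty,0))\ge a^3/6$, and therefore $a^3\le3$.

It remains to show that $R_*\le a$, and we may assume that $R_*>0$. For $0<\eps<R_*/2$ and large $n$, Lemma~\ref{lem:tip} applies with $\rho=\eps\ell$. In the limit it gives
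$$
\nu\bigl([R_*-2\eps,\infty)\bigr)\ge2^{-18}R_*\eps^2>0.
$$
Hence $\sigma>0$ on $(0,R_*)$. As $\sigma\le P_a^2$, this implies $R_*\le a$.
\end{proof}

The lower bounds in this section and the next rest on an elementary inequality.

\begin{lemma}\label{lem:line}
If $y_1<\dots<y_q$ lie in an interval of length $b$, then
$$
\sum_{j<i}\frac1{y_i-y_j}\ge\frac{q^2(\log q-2)}b.
$$
\end{lemma}

\begin{proof}
For $1\le k<q$ we have $\sum_{j=1}^{q-k}(y_{j+k}-y_j)\le kb$. By the Cauchy--Schwarz inequality, the pairs with $i-j=k$ contribute at least
$$
\frac{(q-k)^2}{kb}\ge\frac1b\Bigl(\frac{q^2}k-2q\Bigr).
$$
Summing over $k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Proposition~\ref{prop:limit} shows that $\limsup_{n\to\infty}\cR_n/\ell\le3^{1/3}$. Now take any subsequence of the Moulton configurations of $n$ equal masses which converges in the above sense. Let $J$ be a bounded open interval with $\nu(J)>0$, and let $q=n\nu_n(J)$. By \eqref{eq:integrated} and Lemma~\ref{lem:line},
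$$
\ell^2\int_J\sigma_n=\int_{\ell J}S\ge\frac{\nu_n(J)^2(\log q-2)}{\ell|J|}.
$$
Since $\liminf\nu_n(J)\ge\nu(J)>0$, we have $\log q/\ell^3\to1$, and hence
$$
\nu(J)^2\le|J|\int_J\sigma\le|J|^2\sup_JP_a^2.
$$
As $P_a$ is continuous, it follows that $\nu\le P_a\,dt$. The measure on the right has mass $a^3/3\le1$. Therefore $a=3^{1/3}$ and $\nu=P_a\,dt$. In particular $R_*=a$, and the second moment of $\nu$ is $a^2/5$. Since the limit does not depend on the subsequence, the Moulton configurations of $n$ equal masses satisfy
\begin{equation}\label{eq:moulton-asymptotics}
R\sim(3\log n)^{1/3}\qquad\text{and}\qquad U=I\sim\tfrac15(3\log n)^{2/3}.
\end{equation}
Together with the upper bound, this proves the theorem.
\end{proof}

\section{Application to configurations of equal masses}\label{sec:equal}

In this section we take $m_i=\frac1n$ for all $i$. We first show that the exponent $1/5$ in Theorem~\ref{thm:bounds}(ii) is optimal. For this we confine a small fraction of the bodies to a line by means of a reflection symmetry. Minimization within a symmetry class is a standard source of central configurations, see e.g.\ \cite{Montaldi}.

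\begin{proof}[Proof of Theorem~\ref{thm:standardized}]
The claim for $d=1$ follows from \eqref{eq:moulton-asymptotics}. In any dimension we have $I=\sum_{j<i}m_im_jr_{ij}^2$, so H\"older's inequality gives
$$
\frac14\le\sum_{j<i}m_im_j\le U^{2/3}I^{1/3}=I.
$$
Thus the upper bound follows from Theorem~\ref{thm:bounds}(ii).

Since $\cQ_{n,d}\ge\cQ_{n,2}\ge1$ for $d\ge2$, it suffices to prove the lower bound for $d=2$ and large $n$. Put $\Lambda=(\log n)^{1/5}$, and choose positive integers $p,q$ with
$$
p+2q=n\qquad\text{and}\qquad\Lambda^{-2}\le\frac pn\le2\Lambda^{-2}.
$$
Let $T$ be the linear isometry of $(\R^2)^n$ which reflects every body in the horizontal axis and exchanges the labels $p+j$ and $p+q+j$ for $1\le j\le q$. Its fixed points are the configurations with $p$ bodies on the axis and $q$ mirror pairs. The function $E=U+\frac12I$ is invariant under $T$, and it tends to infinity at collisions and at infinity. Hence it has a minimizer $x$ among the collision-free fixed points of $T$. The gradient $\nabla E(x)$ is fixed by $T$ and orthogonal to the space of fixed points, so it vanishes. This means that $x$ solves \eqref{eq:cc}.

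To bound $E(x)$, we use the following competitor. We place $p$ bodies at the points $(k\Lambda/p,0)$, $1\le k\le p$. We place $q$ bodies at distinct nodes of the square grid of mesh $1/\lceil\sqrt q\,\rceil$ in $[0,1]\times[1,2]$, and the remaining $q$ at their mirror images. Then $I\le\frac pn\Lambda^2+5\le7$. Bodies from different groups have distance at least one, so these pairs contribute at most $\frac12$ to $U$. Each node of the grid has at most $8k$ nodes at $k$ steps in the maximum norm, so the sum of its inverse distances to the other nodes is $O(q)$. Thus the pairs within the two grids contribute $O(1)$. The pairs on the axis contribute at most
$$
\frac{p^2(1+\log p)}{n^2\Lambda}\le\frac{4(1+\log n)}{\Lambda^5}\le8.
$$
Consequently, the minimizer satisfies $U=I\le C_1$ with an absolute constant $C_1$.

On the other hand, $p$ of its bodies lie on a segment of length $2R$. For large $n$ we have $\log p-2\ge\frac12\log n$, and Lemma~\ref{lem:line} gives
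$$
C_1\ge U\ge\frac{p^2(\log p-2)}{2Rn^2}\ge\frac{\Lambda}{4R}.
$$
Hence $R/\sqrt I\ge\Lambda/(4C_1^{3/2})$, as required.
\end{proof}

For Theorem~\ref{thm:limits} we construct solutions close to unions of concentric regular polygons. Unlike the nested polygons in \cite{MS}, these have different numbers of vertices. Symmetry alone then does not reduce \eqref{eq:cc} to equations for the radii, and we allow the polygons to deform. We write $\omega_r$ for the uniform probability measure on the circle of radius $r$ around $0$.

\begin{proposition}\label{prop:rings}
Let $p_1,\dots,p_s$ be distinct positive integers, and put
$$
P=\sum_{\alpha=1}^s p_\alpha,\qquad\rho^*_\alpha=\Bigl(\frac{p_\alpha}{2\pi P}\Bigr)^{1/3}.
$$
For all large $k$ there is a planar solution of \eqref{eq:cc} with $n=kP$ equal masses such that, with $\ell=(\log k)^{1/3}$, the quotient $R/\ell$ stays bounded and
$$
\frac1n\sum_i\delta_{x_i/\ell}\to\sum_{\alpha=1}^s\frac{p_\alpha}P\,\omega_{\rho^*_\alpha}\qquad\text{weakly as $k\to\infty$.}
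$$
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to a system of fixed dimension.}
We identify $\R^2$ with $\C$, and we write $\langle\cdot\rangle$ for the mean value of a periodic sequence. Let $V_\alpha$ be the real vector space of $p_\alpha$-periodic sequences $\zeta:\Z\to\C$ with $\zeta_{-a}=\overline{\zeta_a}$ and $\langle\zeta\rangle=0$. The unknown is
$$
\xi=(\rho_\alpha,\zeta^\alpha)_{\alpha}\in W:=\prod_{\alpha=1}^s(\R\times V_\alpha),
$$
and we note that $W$ does not depend on $k$. Let $\mathcal B\subset W$ be a closed ball centered at $\xi^*=(\rho^*_\alpha,0)_\alpha$. We take it so small that on $\mathcal B$ we have $|\zeta^\alpha_a|\le\frac14$, and that the $\rho_\alpha$ range over pairwise disjoint compact subintervals of $(0,\infty)$. All estimates below are uniform for $\xi\in\mathcal B$.

Fix $\alpha$, write $p=p_\alpha$, $\rho=\rho_\alpha$, $\zeta=\zeta^\alpha$, and put $N=kp$ and $h=2\pi/N$. The $\alpha$-th ring consists of the points
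$$
z_a=\ell\rho\,\exp\bigl(h(\ii a+\zeta_a)\bigr),\qquad a\in\Z/N\Z.
$$
They are distinct, and for large $k$ different rings have distance at least $c\ell$ with $c>0$. Since $z_{a+p}=\exp(2\pi\ii/k)z_a$ and $z_{-a}=\overline{z_a}$, the union of the rings is invariant under conjugation and under the rotation by $2\pi/k$. We define
$$
f_a=\overline{z_a}\,\Bigl(z_a-\frac1n\sum_{z\ne z_a}\frac{z_a-z}{|z_a-z|^3}\Bigr),
$$
where $z$ runs through the points of all rings. By symmetry, $f$ is $p$-periodic and $f_{-a}=\overline{f_a}$. Hence $\langle f\rangle\in\R$ and $f-\langle f\rangle\in V_\alpha$. We thus obtain a continuous map $\Psi_k:\mathcal B\to W$ with components
$$
\Psi_k^\alpha(\xi)=\Bigl(\ell^{-2}\langle f\rangle,\;n\ell\rho h^2\bigl(f-\langle f\rangle\bigr)\Bigr).
$$
Every zero of $\Psi_k$ gives a solution of \eqref{eq:cc}.

\emph{Step 2: The limit of $\Psi_k$.}
The other rings contribute $O(1/\ell)$ to $f_a$. Therefore
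\begin{equation}\label{eq:f}
f_a=|z_a|^2-g_a+O(1/\ell)\qquad\text{with}\quad g_a=\frac1n\sum_{b\ne a}\frac{\overline{z_a}(z_a-z_b)}{|z_a-z_b|^3},
\end{equation}
and $|z_a|=\ell\rho(1+O(h))$. We write $b=a+j$ with $-\frac N2<j\le\frac N2$ and $j\ne0$. Then
$$
z_b=z_a\exp(hv_{a,j})\qquad\text{with}\quad v_{a,j}=\ii j+\zeta_{a+j}-\zeta_a,
$$
and $|v_{a,j}-\ii j|\le\frac12$. For large $k$, the numbers $u=hv_{a,j}$ satisfy $|u|\le\frac{3\pi}2$, and on this disc the function $u/(\exp u-1)$ is bounded and equal to $1+O(|u|)$. Hence
\begin{equation}\label{eq:chord}
\frac h{|\exp(hv_{a,j})-1|}\le\frac C{|j|},\qquad
\frac h{|\exp(hv_{a,j})-1|}=\frac1{|j|}+O\bigl(j^{-2}+h\bigr).
\end{equation}
Symmetrizing in $a$ and $b$, and using \eqref{eq:chord} and $1/(nh)=(\rho^*_\alpha)^3$, we get
$$
\langle g\rangle=\frac1{2nN}\sum_a\sum_{b\ne a}\frac1{|z_a-z_b|}
=\frac{2\log k+O(1)}{2nh\ell\rho}
=\ell^2\Bigl(\frac{(\rho^*_\alpha)^3}\rho+o(1)\Bigr).
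$$
By \eqref{eq:f}, it follows that $\ell^{-2}\langle f\rangle\to\rho^2-(\rho^*_\alpha)^3/\rho$. Next,
$$
-n|z_a|h^2g_a=\sum_jh^2\,\frac{\exp(hv_{a,j})-1}{|\exp(hv_{a,j})-1|^3}\;\longrightarrow\;
\Phi(\zeta)_a:=\sum_{j\in\Z\setminus\{0\}}\frac{v_{a,j}}{|v_{a,j}|^3}.
$$
The convergence is uniform, since each term converges uniformly and is bounded by $C^2/j^2$. As $n\ell^3h^2=O(k^{-1}\log k)$, we conclude that $n\ell\rho h^2f\to\Phi(\zeta)$ and $n\ell\rho h^2\langle f\rangle\to0$. In particular $\Phi(\zeta)\in V_\alpha$, and $\Psi_k$ converges uniformly on $\mathcal B$ to the map $\Psi$ with components
$$
\Psi^\alpha(\xi)=\Bigl(\rho_\alpha^2-\frac{(\rho^*_\alpha)^3}{\rho_\alpha},\;\Phi(\zeta^\alpha)\Bigr).
$$

\emph{Step 3: A degree argument.}
We have $\Psi(\xi^*)=0$, since the terms $j$ and $-j$ cancel in $\Phi(0)$. The series defining $\Phi$ may be differentiated term by term, so $\Psi$ is of class $C^1$, and
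$$
\Phi'(0)\zeta=-\cL(\operatorname{Re}\zeta)+2\ii\,\cL(\operatorname{Im}\zeta),\qquad\text{where}\quad
(\cL u)_a=\sum_{j\ne0}\frac{u_a-u_{a+j}}{|j|^3}.
$$
A real periodic sequence $u$ with $\cL u=0$ is constant, as one sees at a point where it is maximal. Hence $\Phi'(0)$ is injective on $V_\alpha$. The derivative of $\rho\mapsto\rho^2-(\rho^*_\alpha)^3/\rho$ at $\rho^*_\alpha$ is $3\rho^*_\alpha>0$. Thus $\Psi'(\xi^*)$ is an automorphism of $W$.

After shrinking $\mathcal B$, the point $\xi^*$ is the only zero of $\Psi$ in $\mathcal B$, and the Brouwer degree of $\Psi$ on $\mathcal B$ is $\pm1$. For large $k$ the map $\Psi_k$ has the same degree, and hence a zero $\xi_k$. By uniform convergence, $\xi_k\to\xi^*$. In the corresponding solution, the $\alpha$-th ring has mass $p_\alpha/P$, its points have modulus $\ell(\rho^*_\alpha+o(1))$, and their arguments are within $h/4$ of those of a regular $N$-gon. This gives the assertion.
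\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
The condition is necessary, since the second moment is lower semicontinuous under weak convergence.

Let $\cM$ be the set of all weak limits of standardized distributions of planar solutions with $n\to\infty$. Weak convergence of probability measures is metrizable, so $\cM$ is weakly closed. Let $r_1,\dots,r_s>0$ be distinct numbers with rational cubes. We apply Proposition~\ref{prop:rings} with $p_\alpha$ proportional to $r_\alpha^3$, so that $\rho^*_\alpha$ is proportional to $r_\alpha$. Since $R/\ell$ is bounded, the second moments converge as well. Hence $\cM$ contains the dilate with second moment one of the measure
\begin{equation}\label{eq:ring-measure}
\frac{\sum_\alpha r_\alpha^3\,\omega_{r_\alpha}}{\sum_\alpha r_\alpha^3}.
\end{equation}

Call a probability measure \emph{regular} if it has the form $\int_0^\infty\omega_r\,\psi(r)\,dr$ with $0\le\psi\in C_c((0,\infty))$. Suppose first that $\nu$ is regular with second moment one. The probability measure proportional to $r^{-3}\psi(r)\,dr$ is a weak limit of measures $\frac1s\sum_{\alpha=1}^s\delta_{r_\alpha}$, where the $r_\alpha$ are distinct, have rational cubes and lie in a fixed compact subinterval of $(0,\infty)$. The corresponding measures \eqref{eq:ring-measure} converge weakly to $\nu$, and their second moments tend to one. Thus $\nu\in\cM$.

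Finally, let $\nu$ be any rotation invariant probability measure with second moment at most one. By truncation, a slight contraction and smoothing in the radial variable, $\nu$ is a weak limit of regular measures $\nu'$ with second moment less than one. For such a $\nu'$ and $\eps\in(0,1)$, there is a dilate $\nu'_\eps$ of $\nu'$ such that the regular measure $(1-\eps)\nu'+\eps\nu'_\eps$ has second moment one. This measure belongs to $\cM$, and it converges weakly to $\nu'$ as $\eps\to0$. Hence $\nu'\in\cM$, and therefore $\nu\in\cM$.
\end{proof}

\end{document}
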